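\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tchi}{\widetilde{\chi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of the Ginzburg--Rallis Model]{Uniqueness of the $p$-adic Ginzburg--Rallis Model: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


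\begin{abstract}
We give a short proof of the theorem of D.~Jiang, Z.~Li and G.~Xi that an irreducible admissible representation of $\GL_6$ over a $p$-adic field of characteristic zero has at most one Ginzburg--Rallis model. The main step is a rule for differentiating the equations satisfied by the support of a generalized matrix coefficient on a Bruhat cell. It replaces the study of the $20$ non-open cells by a counting argument and two calculations with monomial matrices. Neither the Bernstein center nor the theory of wave front sets is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

In \cite{GR00}, D.~Ginzburg and S.~Rallis attached to a cuspidal automorphic representation $\pi$ of $\GL_6$ a period that is expected to detect the non-vanishing of $L(\frac12,\pi,\wedge^3)$. To factor this period over the places of the number field, one needs its local analogue to be unique up to a scalar. This paper concerns that uniqueness for the split group at the finite places.

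Let $F$ be a finite extension of $\mathbb{Q}_p$ and put $G=\GL_6(F)$. Let $P=MU$ be the block upper triangular subgroup of type $[2,2,2]$. Elements of $M$ are written $m=\diag(m_1,m_2,m_3)$ with $m_i\in\GL_2(F)$, and $a^\Delta$ stands for $\diag(a,a,a)$. The Ginzburg--Rallis subgroup is
\[
S=\{u\,a^\Delta : u\in U,\ a\in\GL_2(F)\}.
\]
For a $6\times 6$ matrix $x$, let $x^\tau$ be its transpose and let
\[
\lambda(x)=x_{13}+x_{24}+x_{35}+x_{46}
\]
be the sum of the traces of its two superdiagonal blocks. A non-trivial character $\psi$ of $F$ and a character $\chi$ of $F^\times$, which need not be unitary, define a character of $S$ by
\[
\chi_S(u\,a^\Delta)=\psi(\lambda(u))\,\chi(\det a).
\]

\begin{thm}[Local Uniqueness]\label{mthm}
Every irreducible admissible representation $\pi$ of $G$ satisfies
\[
\dim\Hom_S(\pi,\chi_S)\le 1.
\]
\end{thm}

This is the main theorem of D.~Jiang, Z.~Li and G.~Xi \cite[Theorem 1.2]{JLX}. It was the last open case of the uniqueness problem for the groups $\GL_3(\mathbb{D})$, where $\mathbb{D}$ is a quaternion algebra over a local field of characteristic zero. The $p$-adic division algebras had been treated by C.~Nien \cite{Nie06}, and the Archimedean fields by D.~Jiang, B.~Sun and C.~Zhu \cite{JSZ11}. We do not revisit those cases. More recently, Y.~Ge \cite{Ge26} used a form of the vanishing theorem of \cite{JLX} in a study of five further models, and Y.~Ge, S.~Mukherjee and J.~Zhai \cite{GMZ26} settled the unitary similitude analogue. Both papers also work stratum by stratum.

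The proof in \cite{JLX} runs as follows. By the Gelfand--Kazhdan method, it suffices to show that a certain equivariant distribution $T$ on $G$ is zero. The group is cut into the $21$ cells $PwP^\tau$, and these are cut into finer strata. The strata are removed one after another, by computing stabilizers, by finding elements that carry a point to its transpose, or by descending to a smaller group. On the strata that resist these methods, one exhibits a conormal vector that is not nilpotent. This contradicts the results on wave front sets in \cite{AGS15} and \cite{Aiz13}.

We use the same nilpotency, but at the start of the argument and for an arbitrary cell. Take a largest cell that meets the support of $T$, and write its points as $u\,mwm'^\tau u'^\tau$. We show that any polynomial equation in $(m,m')$ that holds on the support may be differentiated along the center of $M\cap wMw^{-1}$ (Proposition \ref{prop-derive}). The usual stabilizer conditions are equations of the form $A+B=0$, and differentiation turns them into $A=B=0$. Applied to root vectors, this excludes all but four cells at once. In three of those four, it forces a non-zero quantity to vanish. Only the open cell is left, and there the problem is that of trilinear forms on $\GL_2$.

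Several ingredients are borrowed. The reduction to distributions that are odd under the transpose is set up as in \cite{JSZ11} and \cite{JLX}. The four surviving cells form the open set $G^4_{\mathrm{open}}$ of \cite{JLX}, and the stabilizers in Section \ref{sec-three} are variants of ones found in those two papers. Proposition \ref{prop-nilp} is a consequence of \cite[Theorem A]{AGS15} and \cite[Theorem 4.1.2]{Aiz13}. We prove it directly, by an intertwining argument that goes back to R.~Howe \cite{How74}. The closest antecedent of Proposition \ref{prop-derive} is the work of A.~Aizenbud, D.~Gourevitch and A.~Kemarsky \cite{AGK15}, who combined nilpotency with equivariance under a maximal unipotent subgroup to exclude non-open double cosets of a Borel subgroup. The result on the open cell is due to D.~Prasad \cite[Proposition 4.5 and Lemma 4.6]{Pra90}, and we include a proof. Apart from textbook material, we quote only the facts (D1)--(D4) below and the Gelfand--Kazhdan description of the contragredient.

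Section \ref{sec-dist} recalls those facts and proves the differentiation rule. Section \ref{sec-proof} reduces Theorem \ref{mthm} to Propositions \ref{prop-four}, \ref{prop-three} and \ref{prop-open}, which are proved in Sections \ref{sec-four}, \ref{sec-three} and \ref{sec-open}.

\section{Distributions and Their Supports}\label{sec-dist}

We write $\Fo$ for the ring of integers of $F$ and $\varpi$ for a uniformizer. The Lie algebras of $P$, $U$, $S$ are $\Fp$, $\Fu$, $\Fs$. The standard basis of $F^6$ is $e_1,\dots,e_6$, and the $E_{kl}$ are the matrix units. A permutation $w$ is identified with the matrix that sends $e_k$ to $e_{w(k)}$.

\subsection{Distributions on $l$-spaces}

For an $l$-space $X$, let $\D(X)$ be the space of locally constant functions of compact support. A distribution is a linear form on $\D(X)$. Suppose that a $\sigma$-compact $l$-group $L$ acts on $X$, and put $(hf)(x)=f(h^{-1}x)$. Given a character $\theta$ of $L$, a distribution $T$ is \emph{$(L,\theta)$-equivariant} if $T(hf)=\theta(h)T(f)$ for all $h\in L$ and $f\in\D(X)$. The stabilizer of a point $x$ is denoted by $L_x$. We use four standard facts.

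\begin{itemize}
\item[(D1)] (\cite[\S1]{BZ76}.) Distributions supported in a closed set $Z$ are the same as distributions on $Z$. In particular, $T(f)$ depends only on the restriction of $f$ to $\supp\,T$.
\item[(D2)] (Frobenius descent, \cite[\S1.5]{Ber84}.) Let $X\to Y$ be a continuous equivariant map of $l$-spaces, with $L$ transitive on $Y$, and let $y\in Y$. The space of $(L,\theta)$-equivariant distributions on $X$ is isomorphic to that of $(L_y,\theta\delta)$-equivariant distributions on the fiber over $y$. Here $\delta$ is a positive character of $L_y$, which is trivial if $L$ and $L_y$ are unimodular.
\item[(D3)] (\cite[Theorem 6.9 and \S6.15, Theorem A]{BZ76}.) Let $L$ be the group of $F$-points of a linear algebraic group acting on an $F$-variety, and let $X$ be a locally closed $L$-stable set of $F$-points. If no orbit in $X$ carries a non-zero $(L,\theta)$-equivariant distribution, then neither does $X$.
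\item[(D4)] (Localization, \cite[\S1.4]{Ber84}.) If no fiber of a continuous $L$-invariant map of $l$-spaces $X\to Y$ carries a non-zero $(L,\theta)$-equivariant distribution, then neither does $X$.
\end{itemize}

Call a point $x$ \emph{relevant} if $\theta$ takes only positive values on $L_x$. This property depends only on the orbit of $x$.

\begin{lem}\label{lem-dense}
In the situation of {\rm(D3)}, the relevant points in the support of an $(L,\theta)$-equivariant distribution $T$ are dense in that support.
\end{lem}

\begin{proof}
View $T$ as a distribution on $\supp\,T$, and let $O\subset\supp\,T$ be the complement of the closure of those points. By (D2), no orbit in $O$ carries a non-zero equivariant distribution. By (D3), $T$ vanishes on $O$. As $O$ is open in the support, it is empty.
\end{proof}

\subsection{Conormal vectors}

Let $\pi$ be an irreducible admissible representation of $G$. We say that a distribution $T$ on $G$ \emph{factors through} $\pi$ if $T(f)=0$ whenever $\pi(f)=0$. For an $F$-valued analytic function $\phi$ defined near $g\in G$, define $X_\phi(g)\in\M_6(F)$ by
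\[
d\phi_g(Yg)=\Tr\bigl(X_\phi(g)Y\bigr),\qquad Y\in\M_6(F).
\]

\begin{prop}\label{prop-nilp}
Suppose that $T$ factors through $\pi$, that $g_0\in\supp\,T$, and that $\phi$ vanishes on $\supp\,T$ near $g_0$. Then $X_\phi(g_0)$ is nilpotent.
\end{prop}

\begin{proof}
Put $\Lambda_k=\varpi^k\M_6(\Fo)$, and $K_k=1+\Lambda_k$ for $k\ge1$. Let $\psi_0$ be a character of $F$ that is trivial on $\Fo$ but not on $\varpi^{-1}\Fo$. Then $\Lambda_{-k}$ is the annihilator of $\Lambda_k$ under $\psi_0(\Tr(XY))$. Fix $r\ge1$ with $\pi^{K_r}\neq0$. For $k\ge r$ and $X\in\Lambda_0$, define a character of $K_k$ and an operator by
\[
\theta_{X,k}(1+Y)=\psi_0\bigl(\varpi^{-2k}\Tr(XY)\bigr),\qquad
A_{X,k}=\int_{K_k}\theta_{X,k}(x)\pi(x)\,dx .
\]

\emph{Claim: if $A_{X,k}\neq0$, then the non-leading coefficients of the characteristic polynomial of $X$ lie in $\varpi^k\Fo$.} The translates of $\pi^{K_r}$ span $\pi$, so $A_{X,k}$ is non-zero on a vector fixed by $hK_rh^{-1}$ for some $h\in G$. Hence $\theta_{X,k}$ is trivial on $1+(\Lambda_k\cap h\Lambda_rh^{-1})$. Taking annihilators, we get
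\[
X\in\varpi^{2k}\bigl(\Lambda_{-k}+h\Lambda_{-r}h^{-1}\bigr)\subset\Lambda_k+h\Lambda_kh^{-1}.
\]
So $X$ is congruent modulo $\Lambda_k$ to an integral matrix lying in $h\Lambda_kh^{-1}$, and the claim follows.

Now assume that $X_\phi(g_0)$ is not nilpotent. Choose $\Omega=K_Ng_0$ so small that $\phi$ is given by a power series on $\Omega$, that $\phi$ vanishes on $\Omega\cap\supp\,T$, and that $X_\phi$ takes no nilpotent value on $\Omega$. After multiplying $\phi$ by a small non-zero constant, we have $X_\phi(\Omega)\subset\Lambda_0$ and, by Taylor's formula,
\[
\phi((1+Y)g)\equiv\phi(g)+\Tr\bigl(X_\phi(g)Y\bigr)\pmod{\varpi^{2k}\Fo}
\qquad(g\in\Omega,\ Y\in\Lambda_k,\ k\ge N).
\]
Let $f\in\D(\Omega)$ and take $k$ large. Then $f$ is left $K_k$-invariant. By the claim and the compactness of $\Omega$, we also have $A_{X_\phi(g),k}=0$ for all $g\in\Omega$. The function $f_k=f\cdot\psi_0(\varpi^{-2k}\phi)$ satisfies $f_k(xg)=\theta_{X_\phi(g),k}(x)f_k(g)$ for $x\in K_k$ and $g\in\Omega$. Therefore
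\[
\pi(f_k)=\sum_{g\in K_k\backslash\Omega}f_k(g)\,A_{X_\phi(g),k}\,\pi(g)=0 .
\]
But $f_k=f$ on $\supp\,T$, so $T(f)=T(f_k)=0$. Thus $T$ vanishes on $\Omega$, contrary to $g_0\in\supp\,T$.
\end{proof}

\subsection{Differentiating equations on a Bruhat cell}\label{ssec-derive}

The group $G$ is the union of the cells $C_w=PwP^\tau$, where $w$ runs over the permutations. Each cell is a locally closed submanifold, and its boundary consists of cells of smaller dimension. Put $W_i=Fe_{2i-1}+Fe_{2i}$. Then $F^6$ is the direct sum of the coordinate subspaces
\[
V_{ij}=W_i\cap wW_j\qquad(1\le i,j\le 3).
\]
Let $\Fz_w$ be the space of diagonal matrices that act by a scalar on each $V_{ij}$. For $z\in\Fz_w$ and a regular function $\Phi$ on $M\times M$, set
\[
\partial_z\Phi(m,m')=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Phi\bigl(m(1+\epsilon z),m'\bigr).
\]

Let $T\ne0$ factor through $\pi$, and assume that $\Sigma=\supp\,T$ satisfies $U\Sigma U^\tau=\Sigma$. Let $C_w$ have the largest dimension among the cells that meet $\Sigma$. Then $C_w$ is disjoint from the closure of every other such cell, so $\Sigma\cap C_w$ is open in $\Sigma$. The set
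\[
\Sigma_w=\{(m,m')\in M\times M: mwm'^\tau\in\Sigma\}
\]
is non-empty.

\begin{prop}\label{prop-derive}
If a regular function $\Phi$ on $M\times M$ vanishes on $\Sigma_w$, then so does $\partial_z\Phi$, for every $z\in\Fz_w$.
\end{prop}

\begin{proof}
We may assume $z\neq0$. Fix $(m,m')\in\Sigma_w$ and put $g=mwm'^\tau$. The map
\begin{equation}\label{eq-mu}
\mu:P\times P\longrightarrow C_w,\qquad \mu(p,p')=pwp'^\tau,
\end{equation}
is a submersion. View $\Phi$ as a function on $P\times P$ through the projection $P\to M$. It then vanishes on $\mu^{-1}(\Sigma)$.

The differential of $\mu$ at $(m,m')$ sends $(mz,0)$ to $mzm^{-1}g\neq0$. Hence $\mu$ has a local analytic section $\sigma$ with $\sigma(g)=(m,m')$ and $d\sigma(mzm^{-1}g)=(mz,0)$. Extend $\Phi\circ\sigma$ to an analytic function $\phi$ on a neighborhood of $g$ in $G$, and put $X=m^{-1}X_\phi(g)m$. Then
\[
\partial_z\Phi(m,m')=d\phi_g(mzm^{-1}g)=\Tr(Xz).
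\]
Near $g$, the set $\Sigma$ lies in $C_w$, so $\phi$ vanishes on it. By Proposition \ref{prop-nilp}, $X$ is nilpotent.

In particular, $\phi$ vanishes on $Ug$ and on $gU^\tau$ near $g$. So $X_\phi(g)$ is orthogonal, for the trace form, to $\Fu$ and to $g\Fu^\tau g^{-1}$. This means that $X\in\Fp\cap w\Fp^\tau w^{-1}$. In other words, $X$ maps $V_{ij}$ into the sum of the $V_{i'j'}$ with $i'\le i$ and $j'\ge j$. Thus $X$ is block triangular for a suitable ordering of the $V_{ij}$. Its diagonal blocks are nilpotent, hence of trace zero, and so $\Tr(Xz)=0$.
\end{proof}

\section{Proof of Theorem \ref{mthm}}\label{sec-proof}

\subsection{Reduction to distributions}

Let $H=S\times S$ act on $G$ by $(s,s')g=sgs'^\tau$. Adjoining the transpose gives an action of $\tH=H\rtimes\{1,\tau\}$, where $\tau$ exchanges the two factors of $H$. Define a character $\tchi$ of $\tH$ by
\[
\tchi(s,s')=\chi_S(s)\chi_S(s'),\qquad \tchi(\tau)=-1.
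\]

\begin{thm}\label{thm-dist}
An $(\tH,\tchi)$-equivariant distribution on $G$ that factors through an irreducible admissible representation is zero.
\end{thm}

Theorem \ref{mthm} follows from this by the argument of Gelfand and Kazhdan. The contragredient of $\pi$ is isomorphic to $g\mapsto\pi(g^{-\tau})$ (\cite{GK75}, \cite[Theorem 7.3]{BZ76}). So $\pi$ has a non-degenerate bilinear form $\beta$ with
\[
\beta(\pi(g)v,v')=\beta(v,\pi(g^\tau)v').
\]
By Schur's lemma, $\beta(v',v)=\varepsilon\beta(v,v')$ for a sign $\varepsilon$. For $f\in\D(G)$, define $\Pi(f)=\sum_i v_i\otimes v_i'\in\pi\otimes\pi$ by $\pi(f)v=\sum_i\beta(v,v_i')v_i$. The map $\Pi$ is surjective, by Burnside's theorem applied to the spaces $\pi^{K_k}$. It satisfies
\[
\Pi\bigl((s,s')f\bigr)=(\pi(s)\otimes\pi(s'))\,\Pi(f),\qquad
\Pi(\tau f)=\varepsilon\sum_i v_i'\otimes v_i .
\]
Hence, for $\ell_1,\ell_2\in\Hom_S(\pi,\chi_S)$, the distribution
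\[
T=(\ell_1\otimes\ell_2-\varepsilon\,\ell_2\otimes\ell_1)\circ\Pi
\]
is $(\tH,\tchi)$-equivariant and factors through $\pi$. Theorem \ref{thm-dist} gives $\ell_1\otimes\ell_2=\varepsilon\,\ell_2\otimes\ell_1$, so $\ell_1$ and $\ell_2$ are linearly dependent.

\subsection{Relevant points}\label{ssec-rel}

A point $g\in G$ that is relevant for $(\tH,\tchi)$ has the following two properties.
\begin{itemize}
\item[(R1)] If $s,s'\in\Fs$ are nilpotent matrices with $sg=gs'^\tau$, then $\lambda(s)=\lambda(s')$.
\item[(R2)] The orbit $Hg$ contains no symmetric matrix.
\end{itemize}
For (R1), the element $(\exp(\xi s),\exp(-\xi s'))$ fixes $g$ for every $\xi\in F$, and $\tchi$ takes the value $\psi(\xi\lambda(s)-\xi\lambda(s'))$ on it. For (R2), a symmetric matrix is fixed by $\tau$, and $\tchi(\tau)=-1$.

Suppose, for a contradiction, that $T\neq0$ is as in Theorem \ref{thm-dist}. Its support $\Sigma$ is $\tH$-stable. Choose $C_w$ as in Section \ref{ssec-derive}, with $w$ the shortest permutation that represents the cell. Then $w$ and $w^{-1}$ are increasing on each of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. Put
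\[
\Sigma_w^\circ=\{(m,m')\in\Sigma_w: mwm'^\tau\text{ is relevant}\}.
\]
By Lemma \ref{lem-dense}, relevant points are dense in the open subset $\Sigma\cap C_w$ of $\Sigma$. The map \eqref{eq-mu} is open, and relevance is invariant under $U\times U$. So $\Sigma_w^\circ$ is dense in $\Sigma_w$. Proposition \ref{prop-derive} therefore gives, for every regular function $\Phi$ on $M\times M$ and every $z\in\Fz_w$,
\begin{equation}\label{eq-rule}
\Phi=0\ \text{ on }\Sigma_w^\circ\quad\Longrightarrow\quad\partial_z\Phi=0\ \text{ on }\Sigma_w .
\end{equation}

\subsection{The proof of Theorem \ref{thm-dist}}

Keep the notation of Section \ref{ssec-rel}, and define $\GL_2(F)$-valued functions of $(m,m')$ by
\[
b=m_2^{-1}m_1,\qquad c=m_2^{-1}m_3,\qquad b'=m_2'^{-1}m_1',\qquad c'=m_2'^{-1}m_3'.
\]

\begin{prop}\label{prop-four}
The permutation $w$ is one of $1$, $(23)$, $(45)$, $(23)(45)$. If $w$ moves $2$, then $b$ and $b'$ are lower triangular on $\Sigma_w$. If $w$ moves $5$, then $c$ and $c'$ are lower triangular on $\Sigma_w$.
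\end{prop}

\begin{prop}\label{prop-three}
The permutation $w$ is none of $(23)$, $(45)$, $(23)(45)$.
\end{prop}

\begin{prop}\label{prop-open}
The open cell $C_1$ carries no non-zero $(\tH,\tchi)$-equivariant distribution.
\end{prop}

The first two propositions show that $w=1$, so $\Sigma$ meets $C_1$. The third shows that $T$ vanishes on $C_1$. This contradiction proves Theorem \ref{thm-dist}.

\section{Proof of Proposition \ref{prop-four}}\label{sec-four}

For $1\le k\le6$, define $j_k$ by $e_k\in wW_{j_k}$. By our choice of $w$, the sequence $(j_k)$ determines $w$, and
\[
j_1\le j_2,\qquad j_3\le j_4,\qquad j_5\le j_6.
\]

Suppose that $e_k\in W_i$, $e_l\in W_{i+1}$ and $j_k>j_l$. Then
\[
s=mE_{kl}m^{-1}\quad\text{and}\quad s'=m'E_{w^{-1}(l),\,w^{-1}(k)}\,m'^{-1}
\]
lie in $\Fu$, and $sg=gs'^\tau$ for $g=mwm'^\tau$. By (R1), the function $\Phi=\lambda(s)-\lambda(s')$ vanishes on $\Sigma_w^\circ$. Let $z\in\Fz_w$ be the coordinate projection onto $W_i$. Since $[z,E_{kl}]=E_{kl}$, and $s'$ does not depend on $m$, we have $\partial_z\Phi=\lambda(s)$. Computing this trace and applying \eqref{eq-rule}, we obtain
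\begin{equation}\label{eq-zero}
(m_{i+1}^{-1}m_i)_{\,l-2i,\ k-2i+2}=0\quad\text{on }\Sigma_w .
\end{equation}

It follows that $j_k\le j_{k+2}$ for $1\le k\le 4$. Indeed, suppose that $j_k>j_{k+2}$. If $k$ is odd, then also $j_{k+1}>j_{k+2}$, and \eqref{eq-zero} says that the first row of $m_{i+1}^{-1}m_i$ is zero. If $k$ is even, then also $j_k>j_{k+1}$, and the second column is zero. Both are impossible for an invertible matrix. So the array
\[
\begin{pmatrix} j_1&j_3&j_5\\ j_2&j_4&j_6\end{pmatrix},
\]
whose entries are $1,1,2,2,3,3$ in some order, is weakly increasing along rows and columns. This forces $j_1=1$ and $j_6=3$. The other $1$ is $j_2$ or $j_3$, and the other $3$ is $j_4$ or $j_5$. The four resulting arrays correspond to $w=1$, $(23)$, $(45)$ and $(23)(45)$.

If $w$ moves $2$, then $j_2>j_3$, and \eqref{eq-zero} reads $b_{12}=0$. If $w$ moves $5$, then $j_4>j_5$, and \eqref{eq-zero} reads $(c^{-1})_{12}=0$. Finally, $w^\tau=w$ and $\Sigma^\tau=\Sigma$, so $\Sigma_w$ is stable under the exchange of $m$ and $m'$. This gives the assertions for $b'$ and $c'$. \qed

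\section{Proof of Proposition \ref{prop-three}}\label{sec-three}

Let $w$ be $(23)$ or $(23)(45)$ for now, and let $(m,m')\in\Sigma_w^\circ$. The $H$-orbit of $mwm'^\tau$ contains
\begin{equation}\label{eq-g}
\diag(b,1_2,c)\;w\;\diag(b',1_2,c')^\tau .
\end{equation}
Let $N\subset M$ be the group of matrices that are lower unipotent in the blocks affected by $w$, and equal to $1_2$ in any other block. The affected blocks are the first two for $w=(23)$, and all three for $w=(23)(45)$. Conjugation by $w$ sends $E_{21},E_{43}$ to $E_{31},E_{42}$ in the first case, and $E_{21},E_{43},E_{65}$ to $E_{31},E_{52},E_{64}$ in the second. Hence $w^{-1}Nw\subset U^\tau$. Since $M$ normalizes $U$ and $U^\tau$,
\begin{equation}\label{eq-absorb}
(h\nu)\,w\,(h'\nu')^\tau\in U\,hwh'^\tau\,U^\tau\qquad(h,h'\in M,\ \nu,\nu'\in N).
\end{equation}
So lower triangular matrices in the affected blocks may be replaced by their diagonal parts without changing the $H$-orbit. Put
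\[
t_1=b_{11}b'_{11},\qquad t_2=b_{22},\qquad t_3=b'_{22},\qquad n=E_{21}+E_{43}+E_{65}\in\Fs .
\]
By Proposition \ref{prop-four}, the functions $t_1,t_2,t_3$ vanish nowhere on $\Sigma_w$. The matrix $z=E_{11}$ lies in $\Fz_w$. We have $\partial_zt_1=t_1$, while $\partial_z$ kills $t_2$, $t_3$ and the entries of $c$ and $c'$.

\subsection{The case of $w=(23)(45)$}

Here $c$ and $c'$ are lower triangular as well, so $t_4=c'_{11}$, $t_5=c_{11}$ and $t_6=c_{22}c'_{22}$ are non-zero. By \eqref{eq-absorb}, the orbit of \eqref{eq-g} contains
\[
g=t_1E_{11}+t_2E_{23}+t_3E_{32}+t_4E_{45}+t_5E_{54}+t_6E_{66}.
\]
For $s'=\frac{t_1}{t_2}E_{13}+\frac{t_3}{t_4}E_{25}+\frac{t_5}{t_6}E_{46}\in\Fu$, we have
\[
ng=t_1E_{21}+t_3E_{42}+t_5E_{64}=gs'^\tau .
\]
Since $\lambda(n)=0$, property (R1) gives $t_1/t_2+t_5/t_6=0$. Thus $\Phi=t_1t_6+t_2t_5$ vanishes on $\Sigma_w^\circ$. But $\partial_z\Phi=t_1t_6$ is non-zero there, contrary to \eqref{eq-rule}.

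\subsection{The case of $w=(23)$}

Now $w$ commutes with the third block, and the lower right block of \eqref{eq-g} is $cc'^\tau$. By the Bruhat decomposition of $\GL_2(F)$, there are lower unipotent $a,a'\in\GL_2(F)$ such that $y=a\,cc'^\tau a'^\tau$ is monomial. Act on \eqref{eq-g} by $(a^\Delta,a'^\Delta)\in H$ and apply \eqref{eq-absorb}. We find that the orbit contains
\[
g=\diag\left(t_1,\ \begin{pmatrix}0&t_2\\ t_3&0\end{pmatrix},\ 1,\ y\right).
\]
Left multiplication by $\diag(t_2/t_3,1)^\Delta\in S$ makes the upper left $4\times4$ block symmetric, and multiplies the first row of $y$ by $t_2/t_3$. By (R2), the result is not symmetric. Therefore
\[
y=\begin{pmatrix}0&t_5\\ t_6&0\end{pmatrix}\quad\text{with}\quad t_2t_5\neq t_3t_6 .
\]
The nilpotent elements
\[
s=t_6\,n+t_5\Bigl(\frac{t_1}{t_3}E_{13}+t_2E_{24}\Bigr),\qquad
s'=t_5\,n+t_6\Bigl(\frac{t_1}{t_2}E_{13}+t_3E_{24}\Bigr)
\]
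of $\Fs$ satisfy
\[
sg=t_1t_5E_{12}+t_1t_6E_{21}+t_2t_5E_{24}+t_3t_6E_{42}+t_5t_6E_{66}=gs'^\tau .
\]
By (R1),
\[
0=\lambda(s)-\lambda(s')=(t_1+t_2t_3)\Bigl(\frac{t_5}{t_3}-\frac{t_6}{t_2}\Bigr),
\]
and the second factor is non-zero. Thus $\Phi=t_1+t_2t_3$ vanishes on $\Sigma_w^\circ$. But $\partial_z\Phi=t_1$ is non-zero there, again contrary to \eqref{eq-rule}.

\subsection{The case of $w=(45)$}

Let $w_0$ be the permutation $k\mapsto7-k$, and put $\iota(g)=w_0g^{-\tau}w_0$. This automorphism of $G$ commutes with $\tau$, preserves $P$ and $S$, inverts $\chi_S$, and exchanges $C_{(45)}$ with $C_{(23)}$. The distribution $f\mapsto T(f\circ\iota)$ factors through $\pi\circ\iota$, and it is equivariant for the character attached to $(\psi^{-1},\chi^{-1})$. If $w=(45)$, then $C_{(23)}$ has the largest dimension among the cells that meet its support $\iota(\Sigma)$. This was excluded in the previous case. \qed

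\section{Proof of Proposition \ref{prop-open}}\label{sec-open}

A point of $C_1$ is uniquely of the form $umu'^\tau$ with $u,u'\in U$ and $m\in M$. Send it to $(u,m_3,u')\in U\times\GL_2(F)\times U$. The group $\tH$ acts compatibly and transitively on the target. The stabilizer of $(1,1,1)$ is
\[
L=\bigl\{\bigl(a^\Delta,(a^{-\tau})^\Delta\bigr):a\in\GL_2(F)\bigr\}\rtimes\{1,\tau\}.
\]
It acts on the fiber $\{\diag(x,y,1_2)\}$ by simultaneous conjugation and transposition of $x$ and $y$. The restriction of $\tchi$ to $L$ is the sign character $\mathrm{sgn}$ of $\{1,\tau\}$, and both $\tH$ and $L$ are unimodular. By (D2) and (D4), it suffices to show that a fiber $Z\subset\GL_2(F)^2$ of the map
\[
(x,y)\longmapsto(\Tr\,x,\ \det x,\ \Tr\,y,\ \det y,\ \Tr\,xy)
\]
carries no non-zero $(L,\mathrm{sgn})$-equivariant distribution. The characteristic polynomials of $x$ and $y$ are constant on $Z$, and we distinguish two cases.

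\subsection{Neither polynomial has two distinct roots in $F$}

Let $(x,y)\in Z$. For a symmetric $2\times 2$ matrix $a$, the conditions $ax=x^\tau a$ and $ay=y^\tau a$ are two linear equations in three unknowns. So they have a solution $a\neq0$. If $a$ is invertible, it conjugates $(x,y)$ to $(x^\tau,y^\tau)$. Otherwise, $\ker a$ is a common eigenline of $x$ and $y$, so each of them has a double eigenvalue. After a change of basis, both then have the shape $\left(\begin{smallmatrix}\alpha&*\\0&\alpha\end{smallmatrix}\right)$, and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ conjugates them to their transposes. In either case, $(x,y)$ is fixed by an element of $L$ of sign $-1$. So $Z$ has no relevant point, and Lemma \ref{lem-dense} applies.

\subsection{One polynomial has two distinct roots in $F$}

Say it is that of $x$. Then $x$ runs over the conjugacy class of a non-scalar diagonal matrix $x_0$. The stabilizer of $x_0$ in $L$ is generated by the diagonal torus and $\tau$, and it is unimodular. By (D2), we may fix $x=x_0$. Then $y_{11}$ and $y_{22}$ are determined, and $(u,v)=(y_{12},y_{21})$ runs over a curve $uv=\kappa$, for a constant $\kappa$. It remains to show that a distribution $T_0$ on this curve is zero if it is invariant under $(u,v)\mapsto(\xi u,\xi^{-1}v)$ for all $\xi\in F^\times$ and odd under $(u,v)\mapsto(v,u)$.

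If $\kappa\neq0$, every point is fixed by the exchange of coordinates followed by a scaling, and Lemma \ref{lem-dense} applies. Let $\kappa=0$. On the two punctured axes, $T_0$ is equal to $\gamma\,d^\times u$ and $-\gamma\,d^\times v$ for some constant $\gamma$. Let $f$ and $f'$ be the characteristic functions of the parts of the curve in $\Fo\times\Fo$ and in $\varpi^{-1}\Fo\times\varpi\Fo$. They differ by a scaling, and $f'-f$ is the characteristic function of $\varpi^{-1}\Fo^\times\times\{0\}$ minus that of $\{0\}\times\Fo^\times$. Hence
\[
0=T_0(f'-f)=2\gamma\,\mathrm{vol}(\Fo^\times).
\]
So $\gamma=0$, and $T_0$ is a multiple of the Dirac distribution at the origin. That distribution is even, so $T_0=0$. \qed

\end{document}
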